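# Uniform Powers averaging does not imply uniform comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of hyperbolic groups whose reduced $C^*$-algebras satisfy Powers' averaging estimates uniformly, but have no common witnesses for strict comparison. Consequently the free group $F_\infty$ has a $C^*$-completion with Powers' averaging property and without strict comparison. By contrast, Powers groups and groups with property $(P_{\rm nai})$ are selfless.

## Introduction

Let $\lambda_\Gamma$ be the regular representation of a countable group $\Gamma$, and let $\tau$ be the canonical trace on $C^*_\lambda(\Gamma)$. By theorems of Haagerup [Haa–16] and Kennedy [Ken–20], this algebra is simple exactly when the estimate from Powers' original argument [Pow–75] holds: for every finite $F\subset\Gamma\smallsetminus\{e\}$ and $\epsilon>0$ there are $t_1,\dots,t_N\in\Gamma$ with
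$$\Big\|\frac1N\sum_{j=1}^N\lambda_\Gamma(t_jgt_j^{-1})\Big\|<\epsilon\qquad(g\in F).\tag{P}$$

Many such algebras are now known to be *selfless* in the sense of Robert [Rob–25], and hence to have stable rank one and strict comparison. This was proved for free groups and many others in [AGKP–25]. Ozawa [Oza–25] treated acylindrically hyperbolic groups with trivial finite radical, which include the centreless mapping class groups and the groups $\mathrm{Out}(F_n)$ considered in [BrH–04]. Vigdorovich [Vig–26] treated linear groups. Problem XCI of [STW–25] asks whether every non-trivial $C^*$-simple group is selfless. By [Rob–26], this amounts to asking whether (P) implies strict comparison.

A weak consequence of strict comparison is that there is an absolute constant $k$ with the following property: for every positive contraction $b$ of trace $1/2$, there are $x_1,\dots,x_k$ such that
$$x_1^*bx_1+\dots+x_k^*bx_k\quad\text{is invertible.}\tag{C}$$
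Estimate (P) gives (C) with $k$ depending on $b$. The natural attack on the problem is to combine averaging estimates so as to lower $k$.

Our main result, Theorem 4.1, is that the estimates do not suffice for this. We construct hyperbolic quotients $\Gamma_n$ of $F_\infty$ in which each instance of (P) holds for all large $n$, with the *same* words $t_j$. Yet for each $k$ there is an element $b$ for which no $x_1,\dots,x_k\in\mathbb C[F_\infty]$ satisfy (C) for all large $n$. The limit of the reduced norms is a completion of $\mathbb C[F_\infty]$ which satisfies (P) and fails comparison by an arbitrarily wide margin (Corollary 4.2).

This does not settle Problem XCI, since each $\Gamma_n$ is selfless. It shows that, if the answer is positive, the elements which implement comparison must depend on more than the averaging estimates. The Appendix shows that the classical ping-pong criteria do contain enough information.

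The proof has three steps. In Section 1 we build actions of free groups which satisfy averaging estimates but have an integrality obstruction to comparison. They are of the kind attached to separated graphs by Ara and Exel [ArE–14], who used them to produce pathological type semigroups; see also [BoP–26]. We analyse them with a finite version of Marks' games [Mar–16]. In Section 2, signatures of Hermitian forms convert the obstruction into an analytic one. The algebraic model for this step is Bergman's theorem [Ber–74], as applied to separated graphs in [ArG–12]. In Section 3 we pass from Schreier graphs to Cayley graphs, using the iterated Dehn filling of Agol, Groves and Manning.

Groups act on the right, except in the Appendix. For a $G$-set $Z$ we put $(g\xi)(z)=\xi(zg)$, and we write $\|x\|_Z$ for the norm of $x\in\mathbb C[G]$ on $\ell^2(Z)$.

## 1. An Obstruction on Labelled Trees

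A *scheme* consists of a finite set $S$ of letters, a finite non-empty set $\Lambda$ of labels, disjoint finite sets $A_s$ of edge types for $s\in S$, and maps
$$o_s,\ i_s:\Lambda\to A_s\cup\{\varnothing\}.$$
We require that $o_s(\sigma)=\varnothing$ if and only if $i_s(\sigma)=\varnothing$, and that every element of $A_s$ be a value of both maps.

A *configuration* is a tree with labelled vertices and oriented, typed edges, subject to the following rule. For each $s$ with $o_s(\sigma)\ne\varnothing$, a vertex labelled $\sigma$ has one outgoing edge of type $o_s(\sigma)$ and one incoming edge of type $i_s(\sigma)$; it has no other edges. Configurations can be built outwards from any vertex without obstruction. A configuration is *full* if every vertex has $s$-edges for every $s$.

Let $X$ be the compact space of isomorphism classes of rooted configurations. The free group $G=F(S)$ acts on $X$: the letter $s$ moves the root along its outgoing $s$-edge, and fixes the root if there is none. A quantity attached to the vertices or edges of all configurations is *local* if it is determined by the labelled neighbourhood of some fixed radius.

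For $v:\bigsqcup A_s\to\mathbb Z$, put $v(\varnothing)=0$ and
$$\partial v(\sigma)=\sum_{s\in S}\big(v(i_s\sigma)-v(o_s\sigma)\big).$$
Let $\kappa:\Lambda\to\mathbb Z_{\ge0}$. A *chain from $\kappa$* is a sequence $v_0=0,v_1,\dots,v_p$ such that $\kappa+\partial v_j\ge0$ for all $j$, and consecutive terms differ on at most one type, by at most $1$. The function $\kappa+\partial v_p$ is then *reachable* from $\kappa$. We call $\kappa$ *trapped*, with bound $M$, if every function reachable from $\kappa$ is at most $M$ and has a zero.

A *flow* is a local integer-valued function $\nu$ on edges, and $\partial\nu(z)$ denotes its inflow minus its outflow at $z$. A *local chain from $\kappa$* is a sequence of flows $\nu_0=0,\dots,\nu_p$ such that $\kappa+\partial\nu_j\ge0$ everywhere, and consecutive terms differ only on edges of one type, by at most $1$.

**1.1 Lemma.** *Let $\kappa$ be trapped with bound $M$, let $\nu$ be the last term of a local chain from $\kappa$, and put $u=\kappa+\partial\nu$.*

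(i) *The function $u$ vanishes at some vertex of some configuration.*

(ii) *Every finite labelled subtree $K$ of a configuration extends to a configuration in which $\sum_{z\in K}u(z)\le M|K|$.*

*Proof.* Given a flow $\nu$ and an edge type $c$, two players build a configuration around an edge $e$ of type $c$. In round $j=0,1,\dots$, the player Tail labels the vertices on the tail side at distance $j$ from the tail. Then the player Head does the same on the other side. Tail minimises $\nu(e)$ and Head maximises it. The payoff is determined after boundedly many rounds, so the game has a value $v(c)\in\mathbb Z$.

Extend $K$ as follows. For each edge $e$ leaving $K$, label the outer branch by an optimal strategy of its owner, regarding the other side of $e$ as the opponent's play. All these games can be played simultaneously. Indeed, a vertex at depth $j$ on the inner side of $e$ lies in $K$, or at depth less than $j$ in another outer branch. In the resulting configuration, the inflow to $K$ through each boundary edge is at most that prescribed by $v$. Internal edges cancel, so
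$$\sum_{z\in K}(\kappa+\partial\nu)(z)\le\sum_{z\in K}(\kappa+\partial v)(\text{label of }z).\tag{1}$$

Apply this to each term $\nu_j$ of the local chain, obtaining $v_j$. We have $v_0=0$, and consecutive $v_j$ differ on at most one type, by at most $1$. By (1) for single vertices, $\kappa+\partial v_j\ge0$. Thus $(v_j)$ is a chain from $\kappa$, and both assertions follow from (1). $\square$

We shall use four operations on schemes.

(a) *Marking.* Replace $\Lambda$ by $\Lambda\times\{0,1\}$, keeping the edge types.

(b) *Adding a partial letter.* Perform (a), then add a letter $f$ with a single edge type, present exactly at the labels in $W=\Lambda\times\{1\}$.

(c) *Recoding with radius $R\ge1$.* The new labels are the labelled rooted balls $B_R(z)$ that occur in configurations. The new type of an edge $(z,z')$ is the labelled tree $B_R(z)\cap B_R(z')$, with that edge distinguished. Old and new configurations correspond bijectively.

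(d) *Adding averaging letters.* Let $C$ be a non-empty proper subset of $\Lambda$, let $T$ be a finite set of new letters, and let $m\ge1$. The new labels are the pairs $(\sigma,E)$ with $E\subset T$ and $|E|\le m$. Old letters ignore $E$. Each $t\in T$ has two edge types $t^+,t^-$, is present at every label, and satisfies
$$i_t(\sigma,E)=t^+\iff\sigma\in C,\qquad o_t(\sigma,E)=t^-\iff t\in E.$$
Thus, from any vertex, all but at most $m$ letters of $T$ lead into $C$.

Each operation gives a map from the new space of rooted configurations to the old one, equivariant for the old letters. Functions of the old labels pull back to functions of the new labels.

**1.2 Lemma.** *Let $\kappa$ be trapped with bound $M$. It remains trapped after* (a), (b) *and* (c). *It remains trapped after* (d) *if $m\ge2M+1$, whatever the size of $T$. If the zero function is trapped, then after* (b) *the function $k1_W$ is trapped for every $k$.*

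*Proof.* Operations (a) and (b) do not change the functions $\partial v$. If $0$ is trapped, then only $0$ is reachable from $0$, because chains from $0$ can be concatenated. Evaluation at the labels $(\sigma,0)$ shows that a chain from $k1_W$ is a chain from $0$. So only $k1_W$ is reachable from $k1_W$.

A chain in a recoded scheme is a local chain in the old scheme. Case (c) therefore follows from Lemma 1.1, with $K$ a ball of radius $R$.

For (d), consider a term $v$ of a chain from $\kappa$. Put $d_t=v(t^-)-v(t^+)$ and $u=\kappa+\partial(v|_{\text{old types}})$. Then
$$(\kappa+\partial v)(\sigma,E)=\begin{cases}u(\sigma)-\sum_{t\in E}d_t&\text{if }\sigma\in C,\\[2pt] u(\sigma)+\sum_{t\notin E}d_t&\text{if }\sigma\notin C.\end{cases}\tag{2}$$
We show by induction along the chain that $u$ is reachable in the old scheme and that $\sum|d_t|\le2M$.

After one further step, at most $2M+1\le m$ of the $d_t$ are non-zero. Take $E=\emptyset$ if $\sigma\in C$, and $E=\{t:d_t\ne0\}$ otherwise. For these choices (2) equals $u(\sigma)$. Hence $u\ge0$, so $u$ is reachable and $u\le M$. Now take $E=\{t:d_t>0\}$ in both lines of (2). This shows that the positive $d_t$ sum to at most $M$ and the negative ones to at least $-M$, which completes the induction.

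It follows that (2) is at most $3M$. It has a zero because $u$ does. $\square$

**1.3 Proposition.** *There are schemes with increasing alphabets $S_n$, groups $G_n=F(S_n)$ and spaces $X_n$, together with letters $f_n\in S_n$ and subsets $T_n\subset S_n$, as follows. Put $S_0=\emptyset$, and let $\mathcal F_k$ be the set of non-trivial elements of length at most $k$ in $F(S_{k-1}\cup\{f_k\})$. For $1\le k\le n$:*

(i) *The function $k1_{W_k}$ is trapped in the $n$-th scheme, where $W_k$ is the set of labels having $f_k$-edges.*

(ii) *If a $G_n$-set $Z$ maps equivariantly to $X_n$, then*
$$\Big\|\frac1{|T_k|}\sum_{t\in T_k}tgt^{-1}\Big\|_Z\le\frac1k\qquad(g\in\mathcal F_k).$$

*Proof.* Begin with one label and no letters. We maintain, in addition to (i), that $0$ is trapped and that a full configuration exists.

At stage $n$, add $f_n$ by (b), mark by (a), and recode with radius $n$. Take a full configuration in which exactly one vertex bears the new mark, and let $C$ consist of the recoded label of that vertex. As a set of rooted configurations, $C$ satisfies $Cg\cap C=\emptyset$ for $g\in\mathcal F_n$. Apply (d) with $m=m_n$ large enough for the finitely many trapped functions concerned, and with $|T_n|\ge4n^2m_n$.

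Lemma 1.2 gives (i). Full configurations persist through (b) and (d): build outwards using only old labels that occur in the given full configuration. In (d), these include labels both inside and outside $C$.

For (ii), pull the set $C$ of stage $k$ back to $Z$. Let $P_t$ be the projection onto $\ell^2(\{z:zt\notin C\})$, and let $U_t$ be the operator of $tgt^{-1}$. Then $\sum_tP_t\le m_k$ and $(1-P_t)U_t(1-P_t)=0$. Hence $U_t=P_tU_t+(1-P_t)U_tP_t$, and the Cauchy–Schwarz inequality gives $\|\sum_tU_t\|\le2\sqrt{m_k|T_k|}$. $\square$

## 2. Trapped Functions Produce Approximate Kernels

Fix a scheme. Let $\mathcal R$ be the $*$-algebra of local complex kernels $y(z,a)$ on pairs of vertices of configurations which vanish when $d(z,a)$ exceeds some bound. It acts on the functions on each configuration by $(y\xi)(z)=\sum_ay(z,a)\xi(a)$. It is spanned by the partial isometries $1_Ag$, with $A\subset X$ clopen and $g\in G$.

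**2.1 Proposition.** *Let $W\subset\Lambda$, and suppose that $k1_W$ is trapped. For $x_1,\dots,x_k\in\mathcal R$ and $\epsilon>0$, there is a unit vector $\xi$ in a unital $*$-representation of $\mathcal R$ with $\sum_j\|1_Wx_j\xi\|^2\le\epsilon$.*

*Proof.* Since $\mathcal R$ is spanned by partial isometries, $1$ is an order unit for the cone of sums of Hermitian squares. By the Hahn–Banach theorem and the GNS construction, it suffices to show that $\sum x_j^*1_Wx_j-\epsilon$ lies outside this cone. Suppose that it lies inside. After rescaling,
$$\sum_jx_j^*1_Wx_j=1+\sum_iy_i^*y_i.\tag{3}$$
Let $r\ge1$ bound the ranges of all the $x_j$ and $y_i$. At each vertex $z$, define Hermitian forms on $\mathbb C^{B_r(z)}$ by
$$Q_z(\xi)=1_W(z)\sum_j|x_j\xi(z)|^2,\qquad H_z(\xi)=Q_z(\xi)-|\xi(z)|^2-\sum_i|y_i\xi(z)|^2.$$
The rank of $Q_z$ is at most $k1_W(z)$. By (3), $\sum_zH_z=0$ on finitely supported functions.

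Let $e=(z',z)$ be an edge, directed in either sense. A vertex is *behind* $e$ if it lies on the side of $z'$. Put $N(e)=B_r(z')\cap B_r(z)$, and let $m(e)$ be the number of vertices of $N(e)$ behind $e$. Summing over the edges directed towards $z$, we have
$$\sum_{e\to z}m(e)=|B_r(z)|-1.\tag{4}$$

Define $\Pi_e=\sum_{w\text{ behind }e}H_w$. If $a\notin N(e)$, all vertices within distance $r$ of $a$ lie on one side of $e$, so the row of $\Pi_e$ indexed by $a$ vanishes. Thus $\Pi_e$ is a local Hermitian form on $\mathbb C^{N(e)}$. We have $\Pi_{\bar e}=-\Pi_e$ and $H_z+\sum_{e\to z}\Pi_e=0$. Hence
$$Q_z+\sum_{e\to z}\Pi_e\ge|\xi(z)|^2.\tag{5}$$

Next put $\beta=2|S|+1$ and
$$D_e(\xi)=\sum_{a\in N(e)}\pm\beta^{-d(a,e)}|\xi(a)|^2,$$
where $d(a,e)$ is the distance to the nearer endpoint, and the sign is $+$ when $a$ is behind $e$. Then $D_{\bar e}=-D_e$. In $\sum_{e\to z}D_e$, a vertex at distance $j\in[1,r]$ from $z$ receives one coefficient $\beta^{1-j}$ and fewer than $\beta$ coefficients $-\beta^{-j}$. Therefore
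$$\beta|\xi(z)|^2+\sum_{e\to z}D_e\quad\text{is positive definite on }\mathbb C^{B_r(z)}.\tag{6}$$

Fix a radius large enough to determine $\Pi_e$ and $D_e$. Consider the finite-dimensional space of families $\Phi=(\Phi_e)$ of Hermitian forms on the spaces $\mathbb C^{N(e)}$ which are determined by neighbourhoods of this radius and satisfy $\Phi_{\bar e}=-\Phi_e$. Let $\mathcal O$ be the set of families such that, for some $c\ge0$, all the forms
$$Q_z+c|\xi(z)|^2+\sum_{e\to z}\Phi_e\tag{7}$$
are positive definite. Only finitely many forms are involved, so $\mathcal O$ is open and convex. By (6) it contains $D$. By (5) and (6) it contains $\Pi+D/\beta$, and for this family one may take $c=0$.

Let $n_+$ denote the number of positive eigenvalues. For $\Phi\in\mathcal O$, define a flow by
$$\nu_\Phi(e)=n_+(\Phi_e)-m(e),$$
where $e$ has its orientation from the configuration. For the reversed edge, $n_+(\Phi_{\bar e})-m(\bar e)\le-\nu_\Phi(e)$. Since $n_+$ is subadditive, (7) gives
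$$|B_r(z)|\le k1_W(z)+1+\sum_{e\to z}n_+(\Phi_e).$$
With (4), this yields $k1_W+\partial\nu_\Phi\ge0$. If $c=0$, the summand $1$ is absent and we obtain $k1_W+\partial\nu_\Phi\ge1$. Note also that $\nu_D=0$.

Subdivide the segment from $D$ to $\Pi+D/\beta$ finely. By diagonalisation, each increment is a sum of boundedly many small increments, each of rank one and supported on a single neighbourhood class of edges. As the segment is compact and $\mathcal O$ is open, all the intermediate families lie in $\mathcal O$. A perturbation of rank one changes $n_+$ by at most $1$. The associated flows therefore form a local chain from $k1_W$ whose last term satisfies $k1_W+\partial\nu\ge1$ everywhere. This contradicts Lemma 1.1(i). $\square$

**2.2 Corollary.** *Let $f\in S$, let $W$ be the set of labels having $f$-edges, and suppose that $k1_W$ is trapped. For $x_1,\dots,x_k\in\mathbb C[G]$ and $\epsilon>0$, there are a finitely generated subgroup $H\le G$, an equivariant map $H\backslash G\to X$, and a finitely supported function $\xi$ on $H\backslash G$ with*
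$$\sum_j\|(1-f)x_j\xi\|^2<\epsilon\|\xi\|^2.\tag{8}$$

*Proof.* We have $1-f=(1-f)1_W$ in $\mathcal R$. So (8) holds for a vector in a separable representation of $\mathcal R$.

*Passage to a measure-preserving action.* Take an infinite multiple of this representation and disintegrate it over $X$. It becomes $L^2(X;\mathcal K)$, for a quasi-invariant measure and a cocycle with values in the unitary group of $\mathcal K$. The cocycle of $s$ is trivial where the root has no $s$-edges.

Let $\Omega$ be the Gaussian probability space of $\mathcal K$. The Koopman representation of the skew product $X\times\Omega$ contains $L^2(X;\mathcal K)$. It is in turn weakly contained in the Koopman representation of the Maharam extension $Y=X\times\Omega\times\mathbb R$, which is the direct integral of its twists by imaginary powers of the Radon–Nikodym cocycle.

The action on $Y$ preserves a $\sigma$-finite measure, and $s$ fixes the points above roots without $s$-edges. By density, (8) holds for a simple function $\xi\in L^2(Y)$.

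*Passage to a graph.* Let $B\subset G$ be a ball containing the supports of the $y_j=(1-f)x_j$. The *view* from $p\in Y$ consists of the label of the root and the function $g\mapsto\xi(pg)$ on $B$. Call a view *null* if this function is zero. There are finitely many views, and each non-null view $\omega$ has finite measure $M(\omega)$.

For views $\omega,\omega'$ having $s$-edges, not both null, let $M(\omega,s,\omega')$ be the measure of the set of $p$ such that $p$ and $ps$ have views $\omega$ and $\omega'$. For non-null $\omega$ having $s$-edges, invariance gives
$$\sum_{\omega'}M(\omega,s,\omega')=M(\omega)=\sum_{\omega'}M(\omega',s,\omega).$$
Inequality (8) reads
$$\sum_{\omega\text{ non-null}}M(\omega)\Big(\sum_j\Big|\sum_{g\in B}y_j(g)\omega(g)\Big|^2-\epsilon|\omega(e)|^2\Big)<0.$$
Rational solutions of the equations are dense. We may therefore replace the positive numbers $M(\cdot)$ by positive integers, keeping the zeros, the equations and the strict inequality.

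Take $M(\omega)$ vertices of each non-null view, and join them by $s$-edges in the prescribed numbers. Whenever an edge requires a null view at one end, create a new vertex with that label. Complete the branch beyond it as in a configuration, giving all its vertices null views. Finally, put an $s$-loop at each vertex whose label has no $s$-edges. This defines a $G$-set $Z$. Taking universal covers of the graph without the added loops gives an equivariant map $Z\to X$.

The views satisfy $\omega_z(sg)=\omega_{zs}(g)$ whenever $g,sg\in B$. Hence the finitely supported function $\xi'(z)=\omega_z(e)$ satisfies $\xi'(zg)=\omega_z(g)$ for $g\in B$. So (8) holds on $Z$, and therefore on one orbit.

In that orbit, choose a finite connected subgraph containing all paths labelled by $B$ that start in the support of $\xi'$. Let $H\le G$ be its fundamental group. The subgraph embeds in the cover $H\backslash G$ of the orbit, and $\xi'$ lifts with (8) intact. $\square$

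## 3. Dehn Filling with Control of Norms

The vector just obtained will lie in a regular representation once $H$ has been made finite. The quotients that make $H$ finite are those of [AGM–09] and [Ago–13, Appendix]. We must show that they preserve averaging estimates. Ollivier proved a result of this kind for random quotients [Oll–05]. Our argument uses thin quadrilaterals and high powers, as in the theory of rapid decay.

Suppose that $\mu\in\mathbb C[G]$ has non-negative coefficients, and that each $g$ in its support acts on a set $\Omega$ by a partial injection. If a map $\phi$ from $\Omega$ to a $G$-set $Z$ satisfies $\phi(\omega g)=\phi(\omega)g$ whenever $\omega g$ is defined, then
$$\|\mu\|_\Omega\le\|\mu\|_Z.\tag{9}$$
To see this, replace a function on $\Omega$ by its $\ell^2$-norms on the fibres of $\phi$ and apply the Cauchy–Schwarz inequality.

Below, "virtually special" means virtually compact special. Finitely generated free groups are examples.

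**3.1 Proposition.** *Let $G$ be a virtually special hyperbolic group, $H$ a quasiconvex subgroup, and $G'$ a normal subgroup of finite index. Let $\mu_1,\dots,\mu_p\in\mathbb C[G]$ have non-negative coefficients, and let $\eta>0$. There is a hyperbolic quotient $G\to\bar G$, with kernel in $G'$, in which $H$ has finite image and*
$$\|\lambda_{\bar G}(\mu_i)\|\le(1+\eta)\|\mu_i\|_{H\backslash G}\qquad(1\le i\le p).$$

*Proof.* If $H$ is finite, take $\bar G=G$ and use (9). If $H$ has finite index, take $\bar G=G/G'$. Otherwise we use induction on the height of $H$, which is finite [GMRS–98]. It suffices to find a virtually special hyperbolic quotient, with kernel in $G'$, in which the image $\bar H$ is quasiconvex of smaller height and
$$\|\mu_i\|_{\bar H\backslash\bar G}\le(1+\eta')\|\mu_i\|_{H\backslash G},\tag{10}$$
where $\eta'>0$ is prescribed.

*The fillings.* Let $\mathcal P$ be the peripheral structure on $G$ induced by the malnormal core of $H$ [Ago–13, Appendix]. It is a non-empty, finite, almost malnormal family of quasiconvex subgroups, and $H\cap P$ has finite index in each $P\in\mathcal P$. The infinite intersections $H\cap P^g$ have finite index in $P^g$, and they arise from finitely many double cosets.

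For a normal subgroup $G''\le G'$ of finite index in $G$, put
$$\bar G=G/\langle\!\langle P\cap G'':P\in\mathcal P\rangle\!\rangle.$$
Quasiconvex subgroups of $G$ are separable [HaW–08]. So for small enough $G''$ this filling is as long as we wish, and it is an $H$-filling: $P^g\cap G''\subset H$ whenever $P^g\cap H$ is infinite. The following statements hold for all sufficiently small $G''$.

1. The group $\bar G$ is hyperbolic and virtually special, by Wise's Malnormal Special Quotient Theorem [Wis–21], [AGM–16].
2. The subgroup $\bar H$ is quasiconvex and has smaller height [Ago–13, Appendix].
3. The cusped space of $\bar G$ has $\delta$-slim triangles, and the image $Y$ of the cusped space of $H$ is $q$-quasiconvex in it. The integers $\delta$ and $q$ do not depend on $G''$ [GrM–21, Proposition 2.2, Lemma 3.7 and Proposition 4.5].

Recall that the cusped space is the Cayley graph with a combinatorial horoball attached to each coset $a\bar P$. Write $d$ for its metric. The set $Y$ is $\bar H$-invariant, and its vertices of depth $j$ lie within distance $j+c_0$ of $\bar H$. Valences at bounded depth are bounded, so a ball of radius $2\delta+1$ meets at most $c_1$ horoballs. Neither $c_0$ nor $c_1$ depends on $G''$. Group elements at distance at most $r$ in the cusped space are at word distance at most $r2^r$.

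*The estimate.* Let $\nu=(\mu_i^*\mu_i)^n$. It is supported in a word ball of radius $\ell\ge1$, where $\ell=O(n)$. Put $L=2\ell+4\delta+q+2$.

For each $z\in\bar G$ choose a shortest geodesic from $z$ to $Y$, equivariantly under $\bar H$. Let $A(z)$ consist of the horoballs within distance $2\delta$ of its initial segment of length at most $L$, together with a symbol $*$ if $d(z,Y)\le L$. Then $|A(z)|\le c\ell$, with $c$ independent of $\ell$ and $G''$.

We claim that $A(z)\cap A(z')\ne\emptyset$ whenever $d(z,z')\le\ell$. If $d(z,Y)\le L-\ell$, both sets contain $*$. Otherwise let $[z,y]$ and $[z',y']$ be the chosen geodesics, and let $w\in[z,y]$ be at distance $\ell+2\delta+1$ from $z$. The vertex $w$ is more than $2\delta$ from $[z,z']$. It is also more than $2\delta$ from $[y,y']$, because $d(w,Y)>2\delta+q$. Hence it is within $2\delta$ of some $w'\in[z',y']$, and $d(z',w')\le L$. Any horoball containing $w$ belongs to both sets, which proves the claim.

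Put
$$\Omega=\bar H\backslash\{(z,\alpha):z\in\bar G,\ \alpha\in A(z)\}.$$
Each $g\in G$ acts on $\Omega$ by the partial injection $(z,\alpha)\mapsto(zg,\alpha)$. Let $\xi\ge0$ lie in $\ell^2(\bar H\backslash\bar G)$, and let $\tilde\xi$ be its pull-back to $\Omega$. Then $\|\tilde\xi\|^2\le c\ell\|\xi\|^2$, and the claim gives $\langle\nu\xi,\xi\rangle\le\langle\nu\tilde\xi,\tilde\xi\rangle$. Thus
$$\|\nu\|_{\bar H\backslash\bar G}\le c\ell\,\|\nu\|_\Omega.\tag{11}$$

There is a radius $R$, depending on $\ell$ but not on $G''$, with two properties. If $*\in A(z)$, then $\bar Hz$ lies in the $R$-ball about the base point of $\bar H\backslash\bar G$. If the horoball on $a\bar P$ is in $A(z)$, then $\bar Pa^{-1}z$ lies in the $R$-ball of $\bar P\backslash\bar G$.

By separability, we can choose $G''$ so that the maps $H\backslash G\to\bar H\backslash\bar G$ and $P\backslash G\to\bar P\backslash\bar G$ are injective on $(R+\ell)$-balls. Lifting the cosets just described to the $R$-balls defines a map
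$$\phi:\Omega\to H\backslash G\ \sqcup\bigsqcup_{P\in\mathcal P}P\backslash G,$$
which commutes with the elements of length at most $\ell$. By finiteness of the index and (9),
$$\|\nu\|_{P\backslash G}\le\|\nu\|_{(P\cap H)\backslash G}\le\|\nu\|_{H\backslash G}.$$
Applying (9) to $\phi$ now gives $\|\nu\|_\Omega\le\|\nu\|_{H\backslash G}$. With (11), we obtain
$$\|\mu_i\|_{\bar H\backslash\bar G}\le(c\ell)^{1/2n}\|\mu_i\|_{H\backslash G}.$$
Choosing first $n$ large and then $G''$ small gives (10). $\square$

## 4. Hyperbolic Groups with Uniform Averaging and No Uniform Comparison

Identify $F_\infty$ with the union of the groups $G_n$ of Proposition 1.3, and put
$$b_k=\tfrac14(1-f_k)^*(1-f_k).$$
This is a positive contraction with canonical trace $1/2$.

**4.1 Theorem.** *There are $C^*$-simple hyperbolic groups $\Gamma_n$ and surjections $F_\infty\to\Gamma_n$ whose regular representations $\lambda_n$ have the following properties.*

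(i) *For every finite $F\subset F_\infty\smallsetminus\{e\}$ and $\epsilon>0$, there are $t_1,\dots,t_N\in F_\infty$ such that, for all large $n$,*
$$\Big\|\frac1N\sum_{j=1}^N\lambda_n(t_jgt_j^{-1})\Big\|<\epsilon\qquad(g\in F).$$

(ii) *For every $k$ and all $x_1,\dots,x_k\in\mathbb C[F_\infty]$,*
$$\liminf_{n\to\infty}\ \min\operatorname{spec}\lambda_n\Big(\sum_{j=1}^kx_j^*b_kx_j\Big)=0.$$

*Proof.* List the tuples $(k;x_1,\dots,x_k)$ with coefficients in $\mathbb Q(i)$, each infinitely often. Arrange that the $n$-th tuple has $k\le n$ and lies in $\mathbb C[G_n]$. By Proposition 1.3(i), we may apply Corollary 2.2 to this tuple, with $f=f_k$ and $\epsilon=1/n$. We obtain a finitely generated, hence quasiconvex, subgroup $H\le G_n$ and a vector $\xi$.

By separability, choose a proper normal subgroup $G'$ of finite index such that $H\backslash G_n\to HG'\backslash G_n$ is injective on the supports of $\xi$ and of the $(1-f_k)x_j\xi$. Apply Proposition 3.1, with $\eta=1$, to the finitely many elements
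$$\frac1{|T_i|}\sum_{t\in T_i}tgt^{-1}\qquad(i\le n,\ g\in\mathcal F_i).$$
By Proposition 1.3(ii), their norms in the regular representation of the quotient $\bar G_n$ are at most $2/i$.

Summation over fibres takes $\xi$ to a function on $\bar H\backslash\bar G_n$ which still satisfies (8). Since $\bar H$ is finite, $\ell^2(\bar H\backslash\bar G_n)$ is contained in the regular representation.

Put $\Gamma_n=\bar G_n*\mathbb Z$, and send the letters outside $S_n$ to a generator of $\mathbb Z$. This group is hyperbolic, and it is $C^*$-simple by [PaS–79]. Its regular representation restricts to a multiple of that of $\bar G_n$. The sets $\mathcal F_i$ increase to $F_\infty\smallsetminus\{e\}$, so (i) holds. Assertion (ii) holds for the listed tuples, and hence for all tuples by approximation of the coefficients. $\square$

**4.2 Corollary.** *There is a $C^*$-completion $\mathcal B$ of $\mathbb C[F_\infty]$, mapping onto $C^*_\lambda(F_\infty)$, with the following properties.*

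(i) *For each $a\in\mathcal B$, the scalar $\tau(a)$ lies in the norm-closed convex hull of $\{tat^{-1}:t\in F_\infty\}$. In particular $\tau$ is the only tracial state, and each $b_k$ is full.*

(ii) *For each $k$, no sum $\sum_{j=1}^kx_j^*b_kx_j$ with $x_j\in\mathcal B$ is invertible.*

*Thus $\mathcal B$ has the Dixmier property, but it has neither the uniform Dixmier property nor strict comparison with respect to its trace.*

*Proof.* Complete for $\|x\|=\limsup_n\|\lambda_n(x)\|$. By Theorem 4.1(i), each non-trivial element of $F_\infty$ survives in $\Gamma_n$ for large $n$, so this norm dominates the reduced norm. Assertion (i) follows from Theorem 4.1(i) by density.

If a sum as in (ii) were invertible, we could take the $x_j$ in $\mathbb C[F_\infty]$, since invertibility is an open condition. The algebra $\mathcal B$ embeds in $\prod C^*_\lambda(\Gamma_n)/\bigoplus C^*_\lambda(\Gamma_n)$, so this would contradict Theorem 4.1(ii).

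By (ii), every convex combination of $k$ unitary conjugates of $b_k$ has $0$ in its spectrum. It has trace $1/2$, so it is at distance at least $1/4$ from the scalars. Also by (ii), the unit is not Cuntz subequivalent to the direct sum of $k$ copies of $b_k$, although this sum has $\tau$-rank $k$. $\square$

*What remains open.* The trace on $\mathcal B$ is not faithful, and its simple quotient $C^*_\lambda(F_\infty)$ is selfless. To obtain a single non-selfless $C^*$-simple group, one would like to repeat the construction inside $\Gamma_n$ and defeat the tuples $(x_j)$ one after another. Proposition 3.1 can be iterated. Proposition 2.1, however, uses the fact that each edge separates a configuration, and the new relations destroy this. We do not know a substitute.

## 5. Appendix on the ping-pong criteria

An infinite group $\Gamma$ is a *Powers group* if, for each finite $F\subset\Gamma\smallsetminus\{e\}$ and each $N$, there is a partition $\Gamma=C\sqcup D$ such that $fC\cap C=\emptyset$ for $f\in F$ and $D$ has $N$ pairwise disjoint translates $\gamma_jD$. It has *property $(P_{\rm nai})$* [BCH–94] if, for each such $F$, there is an element $y$ of infinite order with $\langle f,y\rangle=\langle f\rangle*\langle y\rangle$ for every $f\in F$.

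Both conditions imply selflessness. The proof adapts Ozawa's treatment of his property $P_{\rm PHP}$, with a unitary of the algebra in place of a group element. A related criterion, stronger than the Powers property, is studied in [AKP–26].

We use the following result [Oza–25, Theorem 13; see also the proof of Theorem 9]. Let $A=C^*_\lambda(\Gamma)$, with $\Gamma$ countably infinite. If an element $V$ of an ultrapower of $\mathcal L(\ell^2\Gamma)$ satisfies $V^*aV=\tau(a)$ for $a\in A$, and $V+V^*$ lies in the ultrapower of $A$, then $A$ is selfless.

**5.1 Theorem.** *Let $\Gamma$ be countably infinite. Suppose that, for each finite $F\subset\Gamma\smallsetminus\{e\}$ and $\epsilon>0$, there are a partition $\Gamma=C\sqcup D$ and a unitary $v\in C^*_\lambda(\Gamma)$ with*
$$fC\cap C=\emptyset\quad(f\in F),\qquad\|1_Dv1_D\|<\epsilon.$$
*Then $C^*_\lambda(\Gamma)$ is selfless. The hypothesis holds for Powers groups and for groups with property $(P_{\rm nai})$.*

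*Proof.* Fix $n$ and a finite set $E\subset\Gamma$ containing $e$. Choose $g_1,\dots,g_{2n}$ with $g_i\notin Eg_j$ for $i\ne j$. Apply the hypothesis to the non-trivial elements $g_i^{-1}ag_j$, for $a\in E$, with $\epsilon=1/n$. The projections $P_i=1_{g_iC}$ then satisfy $P_i\lambda(a)P_j=0$ for $a\in E$, unless $i=j$ and $a=e$.

Let $i'=i+n$ modulo $2n$. For $i\le n$, put $u_i=\lambda(g_i)v\lambda(g_{i'})^*$ and $u_{i'}=u_i^*$. Then $\|(1-P_i)u_i(1-P_{i'})\|<1/n$ for all $i$. Set
$$V_n=\frac1{\sqrt{2n}}\sum_{i=1}^{2n}P_iu_i(1-P_{i'}).$$
We have $V_n^*\lambda(a)V_n=0$ for $a\in E\smallsetminus\{e\}$, and $\|V_n^*V_n-1\|\le1/n^2+1/(2n)$. Since $\|\sum_iP_iu_iP_{i'}\|\le1$,
$$\Big\|V_n+V_n^*-\frac1{\sqrt{2n}}\sum_iu_i\Big\|\le\frac3{\sqrt{2n}}.$$
Let $E$ exhaust $\Gamma$ as $n\to\infty$, and apply Ozawa's result to $V=(V_n)$.

For a Powers group, take $v=\lambda(\gamma_1^{-1}\gamma_2)$.

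Suppose finally that $\Gamma$ has $(P_{\rm nai})$, and choose $y$ for $F$. For $f\in F$, choose representatives $r$ of the cosets $\langle f,y\rangle r$. Let $D_f$ consist of the elements $wr$ such that the normal form of $w\in\langle f\rangle*\langle y\rangle$ does not begin with a non-trivial power of $y$. Then $f(\Gamma\smallsetminus D_f)\subset D_f$, and each coset $\langle y\rangle z$ contains exactly one point of $D_f$.

Put $D=\bigcup_fD_f$ and $v=\exp\big(iR(\lambda(y)+\lambda(y)^*)/2\big)$. The unitary $v$ preserves each $\ell^2(\langle y\rangle z)$, where its matrix entries have absolute values $|J_j(R)|$, the $J_j$ being the Bessel functions. Hence $\|1_Dv1_D\|\le|F|\sup_j|J_j(R)|$, which tends to $0$ as $R\to\infty$. $\square$
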